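\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\hX}{\hat X}
\newcommand{\sm}{\mathrm{sm}}
\numberwithin{equation}{section}

\begin{document}

\title{Positive identifiability vs complex identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the general complex tensor of given format and rank $r$ has finitely many decompositions, but more than one. We determine when positivity of the summands restores uniqueness on a euclidean open set. For nonnegative tensors it always does. This holds for ordinary, symmetric, partially symmetric and skew-symmetric tensors of every format, including the perfect cases, where $r$ is the generic rank. For a variety whose real points miss a hyperplane, such as a Veronese variety of even degree, it never does: the number of positive decompositions is even, and identifiability is equivalent to the absence of tangential weak defectivity.

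We also settle the question for the moments of degree at most $d$ of $r$-atomic measures on a semialgebraic set $K\subset\R^n$ with interior: uniqueness is restored exactly when $d$ is odd or $K$ is not dense. For real summands of arbitrary sign, it is restored in every format once an arbitrarily small ball of rank $1$ tensors is forbidden.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A tensor is {\it identifiable} if its shortest expression as a sum of rank $1$ tensors is unique. Over $\C$, identifiability of the general tensor is the rule below the generic rank (see \cite{CO, BCO, COV, MM}). It is the exception in the {\it perfect cases}, where a decomposition has as many parameters as the tensor has entries. For forms in at least three variables, only ternary quintics and quaternary cubics are identifiable in a perfect case \cite{GM}.

Generic identifiability over $\C$ passes to real and to nonnegative tensors \cite{QCL}. When it fails, one would like to know how many of the complex decompositions are real (see \cite{COV2}). Angelini, Bocci and Chiantini \cite{ABC} found euclidean open sets of real tensors for which exactly one is real. Their examples are the cases governed by elliptic normal curves, ternary forms of degrees $7$ and $8$, and tensors of format $3\times5\times10$. They asked how general this phenomenon is. More examples were computed in \cite{A1, A2}, and the formats which reduce to linear sections of a Segre--Veronese variety were studied in \cite{RSW}. Criteria which use nonnegativity to certify a given decomposition can be found in \cite{WY}.

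In many applications the admissible summands are not all the real ones. They are nonnegative in a latent class model \cite{AMR}, they are positive multiples of point evaluations in a moment problem, and they are product states in the study of separability. We answer the question of \cite{ABC} under constraints of these kinds, for all formats and all ranks. If the general complex tensor of rank $r$ has infinitely many decompositions, then uniqueness on an open set is impossible. If it has one, there is nothing to prove. The remaining cases are summarized in Table \ref{tab}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|l|}
variety & admissible summands & unique on an open set & \\ \hline
Segre--Veronese, Grassmann & nonnegative & always & Th.\ \ref{thm:nonneg}\\
any pointed variety & positive & never & Th.\ \ref{thm:pointed}\\
Veronese of degree $d$ & positive atoms in $K\subset\R^n$ & iff $d$ odd or $K$ not dense & Th.\ \ref{thm:moments}\\
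Segre--Veronese, Grassmann & real, outside a small ball & always & Prop.\ \ref{prop:ball}
\end{tabular}
\end{center}
\caption{The answer when the general tensor of rank $r$ has finitely many complex decompositions, and more than one.}\label{tab}
\end{table}

The answer is decided by the boundary of the set of admissible summands.

\begin{itemize}
\item The nonnegative rank $1$ tensors form a cone with a corner. We prove that a nonempty open set of tensors with a unique nonnegative decomposition exists {\it if and only if} the secant variety has as many dimensions as there are parameters (Theorem \ref{thm:nonneg}). In statistical terms, every latent class model which is generically identifiable up to finitely many choices is globally identifiable on an open set. The proof needs no information on the number of complex decompositions.

\item A real variety is {\it pointed} if its real points miss a hyperplane. Then the positive summands are parametrized by a space without boundary. We prove that uniqueness of the positive decomposition on some open set, generic identifiability over $\C$, and the absence of tangential weak defectivity are equivalent (Theorem \ref{thm:pointed}). Thus, for pointed varieties, the sufficient criterion of Chiantini and Ottaviani \cite[Proposition 2.4]{CO} is also necessary. When it fails, the number of positive decompositions is even (Theorem \ref{thm:parity}).
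\end{itemize}

The idea of computing a degree modulo $2$ over a fibre of the Gauss map, on which the second result rests, is due to Gortler, Healy and Thurston \cite{GHT}. They used it to characterize generically globally rigid graphs. For the second secant varieties which arise from rigidity in the $\ell_p$-plane, an equivalence of the same type was obtained with other methods in \cite{ST}. The first result relies on the theorem of Massarenti and Mella \cite{MM} which deduces identifiability from the non-defectivity of the next secant variety.

Both behaviours occur in the truncated moment problem, which we treat in Section \ref{sec:moments}. The last section contains examples. We do not decide whether real identifiability with {\it no} constraint on the summands holds on an open set in the perfect cases. Proposition \ref{prop:ball} shows that an arbitrarily mild constraint is enough.

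\section{General decompositions}\label{sec:general}

Let $V=\C^{N+1}$ and let $X\subset\p^N$ be an irreducible non-degenerate variety of dimension $n\geq1$. We assume throughout that $X$ is defined over $\R$ and has a smooth real point. Let $\hX\subset V$ be the cone over $X$, and let $\hX_\sm$ be the set of nonzero vectors lying over smooth points of $X$. For $x\in\hX_\sm$ we write $\TT_x\subset V$ for the tangent space to $\hX$, which has dimension $n+1$. The set $\hX_\sm(\R)$ is a real manifold of dimension $n+1$, and each of its nonempty open subsets is Zariski dense in $\hX$ (see \cite{BCR}).

Fix $r\geq 1$. Let
$$s:\hX^r\to V,\qquad s(x_1,\dots,x_r)=x_1+\dots+x_r,$$
and let $\sigma_r$ be the Zariski closure of the image, with $\sigma_0=\{0\}$. A {\it decomposition} of $T\in V$ is a point of $s^{-1}(T)$. Decompositions are counted up to the order of their terms.

\begin{defn}\label{def:ident}
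The variety $X$ is {\it locally $r$-identifiable} if $\dim\sigma_r=r(n+1)$. If moreover $\sigma_r=V$, we speak of a {\it perfect case}. The variety is {\it $r$-identifiable over $\C$} if the general point of $\sigma_r$ has exactly one decomposition.

Let $S\subset\hX(\R)$. An {\it $S$-decomposition} is one whose terms lie in $S$. We say that $S$ is {\it $r$-identifiable on an open set} if $S^r$ contains a nonempty euclidean open subset $O$ of $\hX_\sm(\R)^r$ such that every $Z\in O$ is the only $S$-decomposition of $s(Z)$.
\end{defn}

\begin{rem}\label{rem:necessary}
If some $S$ is $r$-identifiable on an open set, then $X$ is locally $r$-identifiable (compare \cite[Section 5]{ABC}). Indeed $O$ contains a point at which the differential of $s$ has its generic rank, which is $\dim\sigma_r$. If this is smaller than $r(n+1)$, the constant rank theorem gives a positive dimensional fibre of $s$ inside $O$.

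Since the generic rank is then $r(n+1)$, the set $s(O)$ contains a nonempty open subset of the real smooth locus of $\sigma_r$. In a perfect case, this is an open subset of $\R^{N+1}$.
\end{rem}

\begin{rem}\label{rem:U}
Let $X$ be locally $r$-identifiable and let $\Omega\subset\hX_\sm^r$ be a dense Zariski open set. Since $s$ is generically finite, there is a dense Zariski open subset $U$ of the smooth locus of $\sigma_r$, defined over $\R$ and disjoint from $\sigma_{r-1}$, such that
$$s^{-1}(U)\subset\Omega\quad\text{and}\quad s:s^{-1}(U)\to U\ \text{ is finite and \'etale.}$$
For {\it every} decomposition $(x_1,\dots,x_r)$ of $T\in U$, the tangent space to $\sigma_r$ at $T$ is $\TT_{x_1}\oplus\dots\oplus\TT_{x_r}$. In particular the $x_i$ are linearly independent. We keep the letter $U$ for such a set, and we shrink $\Omega$ and $U$ whenever finitely many further general conditions are needed.

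When a real $T\in U$ moves slightly among real points, its decompositions move continuously. The non-real ones stay non-real. The real ones stay real, by uniqueness of the local sections of $s$. Hence the number of $S$-decompositions is constant near $T$, provided that no term of a real decomposition of $T$ lies on the boundary of $S$ in $\hX_\sm(\R)$.
\end{rem}

\begin{rem}\label{rem:quoted}
We will use the following results.
\begin{enumerate}
\item If $k\leq N-n$, the span of $k$ general points of $X$ contains no other point of $X$ \cite[Proposition 2.6]{CC02}. Notice that $r\leq N-n$ when $r\geq2$ and $r(n+1)\leq N+1$.
\item The closure of the general fibre of the Gauss map of an irreducible projective variety is a linear space. The Gauss map of a smooth non-linear projective variety is finite \cite[Chapter I, \S2]{Zak}.
\item If $h\geq1$, the Gauss map of $X$ is generically finite and $\dim\sigma_{h+1}=(h+1)(n+1)$, then the general point of $\sigma_h$ lies in a unique space spanned by $h$ points of $X$ \cite[Theorem 1.5]{MM}. By (1) and Remark \ref{rem:U}, this means that $X$ is $h$-identifiable over $\C$.
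\end{enumerate}
\end{rem}

These facts show that two decompositions of a general point have nothing in common.

\begin{lem}\label{lem:disjoint}
Let $X\neq\p^N$ be smooth and locally $r$-identifiable, with $r\geq2$. For $([p],x_2,\dots,x_r)$ in a dense Zariski open subset of $X\times\hX^{r-1}$, the following hold.
\begin{enumerate}
\item[(i)] The $x_i$ are nonzero and the sum $\TT_p+\TT_{x_2}+\dots+\TT_{x_r}$ is direct.
\item[(ii)] If $\lambda p+x_2+\dots+x_r=y_2+\dots+y_r$ with $\lambda\in\C$ and $y_i\in\hX$, then $\lambda=0$ and the $y_i$ are a permutation of the $x_i$.
\end{enumerate}
Consequently, for general $T\in\sigma_r$, no term of a decomposition of $T$ is proportional to a term of a different decomposition of $T$.
\end{lem}

\begin{proof}
Part (i) follows from Remark \ref{rem:U}. Let $B\subset\hX_\sm^r$ be the set of tuples whose tangent spaces are independent and whose sum lies in $\sigma_{r-1}$. The differential of $s$ is injective at the points of $B$, so $s|_B$ has finite fibres and $\dim B\leq (r-1)(n+1)$. Therefore the map
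$$B\to X\times\hX^{r-1},\qquad (x_1,\dots,x_r)\mapsto([x_1],x_2,\dots,x_r)$$
is not dominant. If (i) holds and $\lambda\neq0$ in (ii), then $(\lambda p,x_2,\dots,x_r)\in B$. Thus $\lambda=0$ for a general choice of the points. By Remark \ref{rem:quoted}, $X$ is $(r-1)$-identifiable over $\C$, and (ii) follows.

Finally, let $(x_1,\dots,x_r)$ and $(\mu x_1,y_2,\dots,y_r)$ be decompositions of a general $T$. By Remark \ref{rem:U} we may apply (ii) with $p=x_1$ and $\lambda=1-\mu$. The two decompositions coincide.
\end{proof}

\section{Nonnegative tensors}\label{sec:nonneg}

Let $e_0,\dots,e_N$ be the standard basis of $V$, and put
$$\hX_{\geq0}=\hX\cap\R_{\geq0}^{N+1},\qquad \hX_{>0}=\hX\cap\R_{>0}^{N+1}.$$
An $\hX_{\geq0}$-decomposition is called {\it nonnegative}.

\begin{defn}\label{def:corner}
A variety $X\neq\p^N$ is {\it homogeneous with a corner} if:
\begin{itemize}
\item the linear automorphisms of $V$ which preserve $\hX$ act transitively on $X$;
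\item the vector $p=e_0$ lies in $\hX$, and $\TT_p=\langle e_0,\dots,e_n\rangle$;
\item $p$ lies in the closure of $\hX_{>0}$.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:cornerex}
Every non-linear Segre--Veronese variety is homogeneous with a corner, in monomial coordinates suitably ordered. Here $p$ is the product of the first basis vectors of the factors, and $\hX_{\geq0}$ consists of the products of powers of nonnegative vectors. Segre and Veronese varieties are special cases.

The same holds for non-linear Grassmannians in Pl\"ucker coordinates. For the third condition, take a matrix with positive maximal minors, for instance a Vandermonde matrix, multiply its $j$-th column by $\epsilon^j$, and let $\epsilon\to0^+$.
\end{rem}

Until the end of Lemma \ref{lem:heavy}, $X$ is homogeneous with a corner and locally $r$-identifiable, and $r\geq2$. We split a vector as $z=(z^0,z',z'')$, where $z^0$ is the coordinate of index $0$, $z'$ collects those of indices $1,\dots,n$, and $z''$ collects the others. So $\TT_p$ is the kernel of $z\mapsto z''$. Inequalities between vectors are meant coordinatewise.

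\begin{rem}\label{rem:graph}
Near $p$, the slice $\hX(\R)\cap\{z^0=1\}$ is the graph $z''=\varphi(z')$ of a real analytic map with $\varphi(0)=0$ and $d\varphi(0)=0$. The map $\psi(\epsilon,\eta)=\varphi(\epsilon\eta)/\epsilon$ extends analytically across $\epsilon=0$, and
$$\psi(0,\eta)=0,\qquad\psi(\epsilon,0)=0.$$
If a sequence of points $z\in\hX(\R)$ has $z^0\to+\infty$ while $z'$ and $z''$ stay bounded, then $z/z^0\to p$. Hence eventually
\begin{equation}\label{eq:graph}
z''=\psi(1/z^0,z'),
\end{equation}
and in particular $z''\to0$.
\end{rem}

So a very large summand at the corner can absorb a nonnegative vector in the coordinates $z'$, and nothing in the coordinates $z''$. We choose the other summands so that there is nothing left to absorb.

\begin{lem}\label{lem:minimal}
There are $a_2,\dots,a_r\in\hX_{>0}$, with sum $A$, such that:
\begin{enumerate}
\item[(a)] the sum $\TT_p+\TT_{a_2}+\dots+\TT_{a_r}$ is direct;
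\item[(b)] $A''$ is not a limit of vectors $z_3''+\dots+z_r''$ with $z_i\in\hX$;
\item[(c)] if $x_2,\dots,x_r\in\hX_{\geq0}$ satisfy $\sum x_i''=A''$ and $\sum x_i'\leq A'$, then the $x_i$ are a permutation of the $a_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $X$ is smooth, and the conditions of Lemma \ref{lem:disjoint} are preserved by the linear automorphisms of $\hX$. By transitivity, they hold for our fixed $p$ and for $(x_2,\dots,x_r)$ in a dense Zariski open set $\Omega_p\subset\hX^{r-1}$. We shrink $\Omega_p$ so that all the coordinates of all the $x_i$ are nonzero on it.

Let $\Psi(x_2,\dots,x_r)=\sum x_i''$. By Lemma \ref{lem:disjoint}(i), the differential of $\Psi$ is injective on $\Omega_p$. So the image of $\Psi$ has dimension $(r-1)(n+1)$, while the Zariski closure $Y$ of $\Psi(\hX^{r-1}\setminus\Omega_p)$ has smaller dimension. As $\hX_{>0}$ is Zariski dense, there is a point $b\in\Psi(\hX_{>0}^{r-1})$ outside $Y$. The fibre $\Psi^{-1}(b)$ lies in $\Omega_p$, hence it is finite.

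Among the points of $\Psi^{-1}(b)\cap\hX_{\geq0}^{r-1}$, choose one, $(a_2,\dots,a_r)$, which minimizes the sum of the coordinates of $\sum a_i'$. It lies in $\Omega_p$, so $a_i\in\hX_{>0}$ and (a) holds. Tuples with a zero entry are outside $\Omega_p$, so the limits in (b) belong to $Y$, whereas $A''=b\notin Y$.

For the $x_i$ in (c), minimality forces $\sum x_i'=A'$. Then $\sum x_i=\lambda p+\sum a_i$ for some $\lambda$, and Lemma \ref{lem:disjoint}(ii) applies.
\end{proof}

\begin{lem}\label{lem:heavy}
For all large $t$, the only nonnegative decomposition of $tp+A$ is $(tp,a_2,\dots,a_r)$.
\end{lem}

\begin{proof}
Suppose not. Then, along a sequence $t\to+\infty$, the tensor $tp+A$ has another nonnegative decomposition $(z_1,\dots,z_r)$. We pass to subsequences freely. We have $0\leq z_i'\leq A'$ and $0\leq z_i''\leq A''$, while $\sum z_i^0\to+\infty$. After reordering, $z_1^0\to+\infty$, so $z_1''\to0$ by Remark \ref{rem:graph}.

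If $z_i^0$ were unbounded for some $i\geq2$, then also $z_i''\to0$ along a subsequence, against Lemma \ref{lem:minimal}(b). Hence we may assume that $z_i\to x_i\in\hX_{\geq0}$ for $i\geq2$, and that $z_1'\to\eta_0\geq0$. In the limit,
$$\sum_{i\geq2}x_i''=A'',\qquad \eta_0+\sum_{i\geq2}x_i'=A'.$$
By Lemma \ref{lem:minimal}(c), after reordering we have $x_i=a_i$. Thus $\eta_0=0$.

Consider, near the point $(0,0,a_2,\dots,a_r)$ of $\R\times\R^n\times\hX_\sm(\R)^{r-1}$, the analytic map
$$H(\epsilon,\eta,y_2,\dots,y_r)=\Big(\epsilon,\ \eta+\sum y_i',\ \psi(\epsilon,\eta)+\sum y_i''\Big).$$
Since $d\psi(0,0)=0$, a vector $(\dot\epsilon,\dot\eta,\dot y_2,\dots,\dot y_r)$ in the kernel of $dH$ at this point has $\dot\epsilon=0$ and $\sum\dot y_i\in\TT_p$. By Lemma \ref{lem:minimal}(a) all the $\dot y_i$ vanish, and then $\dot\eta=0$. So $H$ is an immersion at this point, and it is injective on a fixed neighbourhood of it.

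Put $\epsilon=1/z_1^0$. By \eqref{eq:graph} and the identity $\psi(\epsilon,0)=0$,
$$H(\epsilon,z_1',z_2,\dots,z_r)=(\epsilon,A',A'')=H(\epsilon,0,a_2,\dots,a_r).$$
Both arguments eventually lie in the neighbourhood. Therefore $z_i=a_i$ for $i\geq2$, and so $z_1=tp$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:nonneg}
Let $X$ be homogeneous with a corner, for instance a non-linear Segre, Veronese, Segre--Veronese or Grassmann variety, and let $r\geq1$. Then $\hX_{\geq0}$ is $r$-identifiable on an open set if and only if $\dim\sigma_r=r(n+1)$.

In particular, in every perfect case there is a nonempty euclidean open subset of the whole space $\R^{N+1}$ whose elements have exactly one nonnegative decomposition of length $r$.
\end{thm}

\begin{proof}
Necessity is Remark \ref{rem:necessary}, and the case $r=1$ is trivial. Let $r\geq2$, fix $t>0$ as in Lemma \ref{lem:heavy}, and put $Z_0=(tp,a_2,\dots,a_r)$. By Lemma \ref{lem:minimal}(a), $s$ is injective on a neighbourhood of $Z_0$.

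We claim that every $Z\in\hX_{\geq0}^r$ close enough to $Z_0$ is the only nonnegative decomposition of $s(Z)$. Otherwise there are $Z_k\to Z_0$ in $\hX_{\geq0}^r$ such that $s(Z_k)$ has a different nonnegative decomposition $W_k$. Each term of $W_k$ is bounded by $s(Z_k)$. So a subsequence of the $W_k$ converges to a nonnegative decomposition of $s(Z_0)$, which is $Z_0$ after reordering. Local injectivity gives $W_k=Z_k$ for large $k$, a contradiction.

Since $Z_0$ lies in the closure of $\hX_{>0}^r$, a small open neighbourhood of $Z_0$ meets $\hX_{>0}^r$ in the required nonempty open set. The last statement follows from Remark \ref{rem:necessary}.
\end{proof}

\section{Pointed varieties}\label{sec:pointed}

In this section $X$ may be singular, and no group acts on it.

\begin{defn}\label{def:pointed}
The variety $X$ is {\it pointed} if there is a real linear form $\ell$ which has no zero on the euclidean closure of the set of smooth real points of $X$. We fix such a form and put
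$$P=\{x\in\hX_\sm(\R):\ \ell(x)>0\}.$$
A $P$-decomposition is called {\it positive}.
\end{defn}

A Veronese variety of even degree $d$ is pointed: take the linear form given by $(x_0^2+\dots+x_n^2)^{d/2}$. The positive decompositions are then the expressions as sums of $d$-th powers of real linear forms, with no minus sign. In the same way, every Segre--Veronese variety whose degrees are all even is pointed.

Let $X$ be locally $r$-identifiable. For a general $Z=(x_1,\dots,x_r)$, the {\it tangential contact locus} is the cone
$$C_Z=\{x\in\hX_\sm:\ \TT_x\subset\TT_{x_1}\oplus\dots\oplus\TT_{x_r}\}.$$
By semicontinuity, the local dimension of $C_Z$ at $x_i$ is constant for general $Z$. By symmetry it does not depend on $i$. Call it $\gamma+1$. The variety is {\it $r$-tangentially weakly defective} if $\gamma>0$. In a perfect case $C_Z=\hX_\sm$, so $\gamma=n>0$.

The next statement is essentially \cite[Proposition 3.9]{CC10}. We give a proof because we need all the decompositions at once, together with the real structure. We shrink $U$ so that $\gamma+1$ is the local dimension at each term of each decomposition of each $T\in U$, and so that the Gauss fibre of $\sigma_r$ through each $T\in U$ has linear closure (Remark \ref{rem:quoted}(2)).

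\begin{prop}\label{prop:contact}
Let $X$ be locally $r$-identifiable and let $T\in U$. There are a linear subspace $\Pi\subset V$ of dimension $r(\gamma+1)$ and a closed cone $\hat\Gamma\subset\Pi\cap\hX$ of pure dimension $\gamma+1$ such that:
\begin{itemize}
\item every component of $\hat\Gamma$ meets $\hX_\sm$;
\item every term of every decomposition of $T$ is a smooth point of $\hat\Gamma$.
\end{itemize}
If $T$ is real, then $\Pi$ and $\hat\Gamma$ are defined over $\R$.
\end{prop}

\begin{proof}
Let $\tau$ be the tangent space to $\sigma_r$ at $T$. Let $\Pi$ be the closure of the set of smooth points of $\sigma_r$ with tangent space $\tau$; it is a linear space. Put
$$C=\{x\in\hX_\sm:\ \TT_x\subset\tau\},\qquad W=s^{-1}(\Pi\cap U).$$
A tuple $Z\in s^{-1}(U)$ belongs to $W$ exactly when $\bigoplus\TT_{x_i}=\tau$. By dimension, this happens exactly when all its terms lie in $C$. So $W=C^r\cap s^{-1}(U)$ is open in $C^r$, and $C_Z=C$ for $Z\in W$.

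On the other hand $W$ is \'etale over $\Pi\cap U$, so it is smooth of dimension $\dim\Pi$. Hence the terms of any $Z\in W$ are smooth points of $C$, at which $C$ has dimension $\gamma+1$. It follows that $\dim\Pi=r(\gamma+1)$.

Let $\hat\Gamma$ be the union of the closures of those components of $C$ which contain a term of some $Z\in W$. It remains to see that $\hat\Gamma\subset\Pi$. If $(x_1,\dots,x_r)\in W$ and $x\in C$ is near $x_1$, then $(x,x_2,\dots,x_r)\in W$, so $x-x_1\in\Pi$. Taking for $x$ a multiple of $x_1$ we get $x_1\in\Pi$. Thus $\Pi$ contains a neighbourhood of $x_1$ in $C$, hence the whole component through $x_1$. The same applies to the other terms. If $T$ is real, the construction is invariant under conjugation.
\end{proof}

\begin{thm}\label{thm:parity}
Let $X$ be pointed, locally $r$-identifiable and $r$-tangentially weakly defective. Then every real $T\in U$ has an even number of positive decompositions. This applies in particular to every perfect case.
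\end{thm}

\begin{proof}
Take $\Pi$ and $\hat\Gamma$ as in Proposition \ref{prop:contact}, and let $\Gamma\subset X$ be the projective variety defined by $\hat\Gamma$. Choose a resolution of singularities $f:\tilde\Gamma\to\Gamma$, defined over $\R$, which is an isomorphism over the smooth locus. The set $M=\tilde\Gamma(\R)$ is a compact manifold of dimension $\gamma$ without boundary. If it is empty, then $T$ has no real decomposition, so assume $M\neq\emptyset$.

The points of $M$ which lie over singular points of $X$ are nowhere dense in $M$. Hence $\ell$ has no zero on $f(M)$. Let $v(y)\in\Pi(\R)$ be the representative of $f(y)$ with $\ell(v(y))=1$. The map $v:M\to\Pi(\R)$ is smooth.

Let $\mathcal M$ be the set of unordered $r$-tuples $\{(y_i,c_i)\}$, with $c_i>0$ and with distinct $y_i\in M$. It is the quotient of an open subset of $(M\times\R_{>0})^r$ by a free action of the symmetric group. So it is a manifold without boundary, of dimension $r(\gamma+1)=\dim\Pi$. Consider the smooth map
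$$F:\mathcal M\to\Pi(\R),\qquad F(\{(y_i,c_i)\})=\sum c_i\,v(y_i).$$

Let $B\subset\Pi$ be the Zariski closure of the set of sums of $r-1$ elements of $\hat\Gamma$. Since $\gamma\geq1$,
$$\dim B\leq(r-1)(\gamma+1)\leq\dim\Pi-2.$$
Thus $D=\Pi(\R)\setminus B$ is connected. It contains $T$, because $B\subset\sigma_{r-1}$.

The map $F$ is proper over $D$. Indeed, take a sequence in $\mathcal M$ whose images converge in $D$. The weights are bounded, since their sum is the value of $\ell$ on the image, and $M$ is compact. So along a subsequence the points $y_i$ and the weights $c_i$ converge. If a weight tended to $0$, or if two points came together, the limit of the images would lie in $B$. Hence the subsequence converges in $\mathcal M$.

It follows that the fibres of $F$ over any two regular values in $D$ have the same cardinality modulo $2$. To see this, join the two values by an arc in $D$ transverse to $F$. Its preimage is a compact $1$-manifold, whose boundary is the union of the two fibres. Now $D$ contains points where $\ell<0$, and their fibres are empty. So every regular value in $D$ has an even number of preimages.

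Finally, a point of $F^{-1}(T)$ gives a decomposition of $T$, which is positive. By Proposition \ref{prop:contact}, the terms of any decomposition of $T$ lie over points where $f$ is an isomorphism, and these points are distinct. Hence $F^{-1}(T)$ is in bijection with the set of positive decompositions of $T$. The differential of $s$ is injective at each of them, so $T$ is a regular value of $F$.
\end{proof}

\begin{thm}\label{thm:pointed}
For a pointed variety $X$ and $r\geq1$, the following are equivalent:
\begin{enumerate}
\item $P$ is $r$-identifiable on an open set;
\item a general $Z\in\hX(\R)^r$ is the only real decomposition of $s(Z)$;
\item $X$ is $r$-identifiable over $\C$;
\item $X$ is locally $r$-identifiable and is not $r$-tangentially weakly defective.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear, since $P^r$ is open and Zariski dense. Assume (1). By Remark \ref{rem:necessary}, $X$ is locally $r$-identifiable. The open set in (1) meets $s^{-1}(U)$, so some real $T\in U$ has exactly one positive decomposition. Theorem \ref{thm:parity} gives (4).

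The implication $(4)\Rightarrow(3)$ is the known criterion \cite[Proposition 2.4]{CO}. With our notation: if $\gamma=0$ then $\dim\Pi=r$, so every decomposition of $T\in U$ spans $\Pi$, and Remark \ref{rem:quoted}(1) applies for $r\geq2$.
\end{proof}

\begin{rem}
Pointedness cannot be dropped. The rational normal curve of degree $2r-1$ has $\gamma=1$ and is $r$-identifiable over $\C$. Notice also that (2) cannot be weakened to real identifiability on some open set, by the examples of \cite{ABC}.
\end{rem}

\section{Identifiability over $\R$ and moment problems}\label{sec:moments}

Let $X$ be the Veronese embedding of $\p^n$ of degree $d\geq2$. For $y\in\R^n$ put $\nu(y)=(y^\alpha)_{|\alpha|\leq d}\in\hX$. For $K\subset\R^n$ put
$$S_K=\{c\,\nu(y):\ c>0,\ y\in K\}.$$
An $S_K$-decomposition of $T$ is a positive measure with at most $r$ atoms in $K$, whose moments of degree at most $d$ are the coordinates of $T$. In other words, it is a positive cubature formula of degree $d$ with nodes in $K$.

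\begin{thm}\label{thm:moments}
Let $K\subset\R^n$ be semialgebraic with nonempty interior. Assume that $X$ is locally $r$-identifiable, but not $r$-identifiable over $\C$. Then $S_K$ is $r$-identifiable on an open set if and only if $d$ is odd or $K$ is not dense in $\R^n$.

If $d$ is even and $K$ is dense, a general real point of $\sigma_r$ has an even number of $S_K$-decompositions.
\end{thm}

\begin{proof}
Notice that $r\geq2$. Choose a nonzero real form $h$ which vanishes on the hyperplane at infinity and on the boundary of $K$. Away from $h=0$, membership in $S_K$ is a locally constant condition on $\hX_\sm(\R)$. Shrink $U$ so that no term of a decomposition of a point of $U$ lies over $h=0$, and so that the last assertion of Lemma \ref{lem:disjoint} holds on $U$.

Let $d$ be even and $K$ dense. Then $\R^n\setminus K$ is contained in the boundary of $K$. So for real $T\in U$ the $S_K$-decompositions are the positive ones, and Theorems \ref{thm:parity} and \ref{thm:pointed} show that their number is even.

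Now let $d$ be odd or $K$ not dense. Take $T\in U$ with a decomposition whose atoms are interior points of $K$ and whose weights are positive. Let $Z_1,\dots,Z_k$ be all the real decompositions of $T$, and let $E\subset\R^n\subset\p^n(\R)$ be the finite set of points underlying their terms. By Lemma \ref{lem:disjoint}, each point of $E$ belongs to exactly one $Z_j$.

The connected group $G=GL^+_{n+1}(\R)$ acts on $\p^n$, on $V$ and on $\hX$. For $g\in G$, the number of $S_K$-decompositions of $gT$ is
$$m(g)=\#\{j:\ gZ_j\subset S_K\}.$$
We have $m\geq1$ near the identity. Moreover $m=0$ on some nonempty open set:
\begin{itemize}
\item if $K$ is not dense, take the elements near an affine contraction which maps $E$ into an open ball disjoint from $K$;
\item if $d$ is odd, take the elements near $\operatorname{diag}(-1,-1,1,\dots,1)$, for which the moment of degree $0$ of $gT$ is negative.
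\end{itemize}

For $a\in E$ let $H_a=\{g\in G:\ h(ga)=0\}$. For $a\neq b$, the map $g\mapsto(ga,gb)$ is a submersion from $G$ to $\p^n(\R)\times\p^n(\R)$. So $H_a\cap H_b$ has codimension at least $2$, and the complement $G'$ of all these intersections is open and connected. Let $G''\subset G'$ be the dense open complement of all the $H_a$. A point of $G'$ lies on at most one $H_a$. Thus, on a small neighbourhood of it, the condition $gZ_j\subset S_K$ can change for at most one index $j$, and any two values of $m$ differ by at most $1$.

Suppose that $m$ never takes the value $1$ on $G''$. Then the closures in $G'$ of $G''\cap\{m=0\}$ and $G''\cap\{m\geq2\}$ are nonempty and disjoint, and they cover $G'$. This contradicts connectedness. Hence $m(g)=1$ for some $g\in G''$. By Remark \ref{rem:U}, applied to $gU$, all the real points of $\sigma_r$ near $gT$ have exactly one $S_K$-decomposition. Its terms are interior to $S_K$, and the claim follows.
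\end{proof}

\begin{rem}\label{rem:list}
For $d\geq3$ the hypotheses of Theorem \ref{thm:moments} are explicit. By \cite{AH}, $X$ is locally $r$-identifiable exactly when $r(n+1)\leq\binom{n+d}{d}$ and $(n,d,r)$ is not $(2,4,5)$, $(4,3,7)$ or $(4,4,14)$. Among these cases, by \cite{COV, GM}, identifiability over $\C$ fails exactly for $(2,6,9)$, $(3,4,8)$, $(5,3,9)$ and for the perfect cases with $n\geq2$ other than $(2,5,7)$ and $(3,3,5)$. So the problem is solved for all $n$, $r$ and $d\geq3$.
\end{rem}

The selection of one decomposition by moving a boundary works also when the signs are free. Let $X$ be a non-linear Segre--Veronese variety or Grassmannian, and let $\nu:\R^n\to\hX(\R)$ be the standard parametrization of the affine chart $z^0=1$. For every $\lambda>0$ and $b\in\R^n$ there is a real linear automorphism $g$ of $V$ which preserves $\hX$ and satisfies $g\,\nu(y)=\nu(\lambda y+b)$. It is induced by block triangular matrices.

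\begin{prop}\label{prop:ball}
Let $X$ be as above and locally $r$-identifiable. Let $B\subset\R^n$ be any open euclidean ball, and let $S$ be the set of points of $\hX(\R)$ which are not multiples of a vector $\nu(y)$ with $y\in B$. Then $S$ is $r$-identifiable on an open set.
\end{prop}

\begin{proof}
We may assume $r\geq2$. Take a general $T$ with real decompositions $Z_1,\dots,Z_k$, where $k\geq1$. Their terms lie over points of the chart, and by Lemma \ref{lem:disjoint} these points form pairwise disjoint sets $E_1,\dots,E_k\subset\R^n$.

Choose $c\in\R^n$ whose distances from the points of $\bigcup E_j$ are positive and distinct. The distances $\rho_j$ from $c$ to the sets $E_j$ are then distinct. Choose $\rho>0$ smaller than the largest $\rho_j$, larger than all the other $\rho_j$, and different from the distance of $c$ to each point of $\bigcup E_j$. The ball of centre $c$ and radius $\rho$ misses exactly one $E_j$, and its boundary misses all of them.

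Let $g$ be an automorphism as above which carries this ball onto $B$. Then $gT$ has exactly one $S$-decomposition, and by Remark \ref{rem:U} so do the nearby real points of $\sigma_r$.
\end{proof}

\section{Further examples}\label{sec:examples}

We first compare our results with the examples of \cite{ABC}.

\begin{example}
A general tensor of format $3\times3\times6$ and rank $5$ has six complex decompositions. If one of them is real, then all of them are, so real identifiability holds on no open set \cite[Section 5]{ABC}. Nevertheless, by Theorem \ref{thm:nonneg}, there is an open set of tensors of rank $5$ for which exactly one of the six is nonnegative. The same conclusion holds for the other almost unbalanced products considered in \cite{ABC}, whatever the parity of the degree of the Segre variety involved.
\end{example}

\begin{example}
General ternary sextics of rank $9$ and quaternary quartics of rank $8$ have two complex decompositions. By Theorem \ref{thm:parity}, if one of them is positive, then so is the other. A general ternary octic has $16$ decompositions of length $15$, and for a real octic an even number of them is positive.

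In all three cases \cite{ABC} provides open sets of forms with exactly one real decomposition. Applying Theorem \ref{thm:parity} to $T$ and to $-T$, we see that for the general form in any such open set, the real decomposition has coefficients of both signs.
\end{example}

\begin{example}
Let $d$ be even, and take any perfect case of the Waring problem in degree $d$. By Theorem \ref{thm:nonneg}, the forms with exactly one nonnegative decomposition contain an open set. So do the forms with at least two. Indeed, Theorem \ref{thm:parity} gives a general form with two positive decompositions, and a translation moves all their atoms into the open positive orthant. Hence nonnegative identifiability is not a generic property here, in contrast with Theorem \ref{thm:pointed}.
\end{example}

One complex variety can show both behaviours, according to its real structure.

\begin{example}
Let $X$ be the Segre variety of tensors of format $3\times3\times3\times3$, so that $n=8$ and $N+1=81$. The tangent space at a coordinate point is spanned by the coordinate vectors in a Hamming ball of radius $1$. The nine balls centred at the words of the ternary Hamming code of length $4$ partition the $81$ coordinates. Hence $r=9$ is a perfect case (see \cite{CGG}). By Theorem \ref{thm:nonneg}, an open set of joint distributions of four ternary variables has a unique representation with nine latent classes.

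Now identify $V$ with $\operatorname{End}(\C^3\otimes\C^3)$, and take the Hermitian operators as its real points. The real points of $\hX$ are the operators $\pm uu^*\otimes vv^*$, and the trace makes $X$ pointed. By Theorem \ref{thm:parity}, a general mixture of nine pure product states of two qutrits can be written as such a mixture in an even number of ways. In particular, $X$ is not $9$-identifiable over $\C$.
\end{example}

The case $S=\hX(\R)$ is not covered by our arguments. There the number of real decompositions changes by one when two real terms come together and become conjugate. Unlike the boundaries used in Sections \ref{sec:nonneg} and \ref{sec:moments}, this wall is preserved by the real automorphisms of $X$. We do not know whether, in perfect cases of large dimension, an open set with exactly one real decomposition always exists.

\end{document}
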